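\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\res}{res}

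\begin{document}

\title{A short proof of the log Mumford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's log Mumford theorem for zero cycles on open surfaces, using derivations of $\C$ and Puiseux series. It shows that a very general fiber of the difference map to Suslin homology is countable. We also prove Zhu's second theorem, the log Bloch conjecture in log Kodaira dimension $-\infty$, without the log minimal model program or motives.
\end{abstract}
\maketitle

\section{Introduction}

Holomorphic $2$-forms obstruct rational equivalence of zero cycles. For a smooth projective complex surface $X$, this is expressed by a theorem of Mumford.

\begin{thm}[\cite{Mumford}]
If $X$ carries a nonzero holomorphic $2$-form, then the degree zero part $\CH_0(X)^0$ of its Chow group is infinite-dimensional.
\end{thm}

Bloch proposed a converse.

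\begin{conj}[\cite{Bloch}]\label{conj:bloch}
If $X$ carries no such form, then $\CH_0(X)^0\to\Alb(X)$ is an isomorphism.
\end{conj}

Zhu \cite{Zhu} studied both statements for a smooth quasiprojective surface $U$, with Suslin homology in place of the Chow group. We use the definitions of that paper.

\begin{definition}
Zero cycles $A_1,A_2$ on $U$ are \emph{$\A^1$-equivalent}, written $A_1\sim A_2$, if $A_1+B=z(0)$ and $A_2+B=z(1)$ for some zero cycle $B$ and some morphism $z:\A^1\to\Sym^nU$. The classes of degree zero form the group $h_0(U)^0$.
\end{definition}

\begin{definition}
Let $c_d$ be the dimension of the fiber of
$$\sigma_d:\Sym^dU\times\Sym^dU\to h_0(U)^0,\qquad (A,B)\mapsto[A-B],$$
through a very general point, that is, the largest dimension of a locally closed subvariety contained in this fiber. Put $\dim\operatorname{Im}(\sigma_d)=4d-c_d$. The group $h_0(U)^0$ is \emph{infinite-dimensional} if this number tends to infinity with $d$.
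\end{definition}

Our main purpose is to give a simple proof of \cite[Theorem 1.7]{Zhu}, which we obtain in the following sharp form.

\begin{thm}[Log Mumford theorem]\label{thm:mumford}
Suppose that $U$ is the interior of a proper log smooth surface pair $(X,D)$ with $h^0(X,\Omega^2_X(\log D))>0$. Then for every $d\ge1$ the fiber of $\sigma_d$ through a very general point is countable. Hence $\dim\operatorname{Im}(\sigma_d)=4d$, and $h_0(U)^0$ is infinite-dimensional.
\end{thm}

The proof occupies Sections \ref{sec:der} and \ref{sec:mumford}. A log $2$-form assigns to each zero cycle an alternating form on the derivations of $\C$. Along an $\A^1$-curve, each value of this form is a rational function without poles on $\PP^1$, so it is constant (Proposition \ref{prop:inv}). For a very general cycle, the form determines the algebraic closure of the field generated by the coordinates of its points, and this field is countable.

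Zhu's proof, modeled on Mumford's, puts log structures on symmetric products, constructs induced log forms by means of a log trace map, and spreads $\A^1$-equivalences out over moduli spaces of curves. In the projective case, the other standard proof first reduces to cycles supported on a curve and then decomposes the diagonal \cite{BS}; see \cite[\S1.2]{Voisin} for a recent account of both methods. None of these steps is needed here. We treat one $\A^1$-curve at a time, and the proof uses no cohomology.

The ideas have the following sources. The use of the nondegeneracy of $\sum p_i^*\omega$ is Mumford's, and the sharp form of his theorem for projective surfaces goes back to Ro\u{\i}tman \cite{Roitman}. Treating a generic point as a complex point is a device used by Bloch \cite{Bloch}. The closest precedent is the work of Green and Griffiths \cite{GG1,GG2}, who study rational equivalence on projective surfaces through differentials of $\C$ over a subfield and Puiseux expansions. Invariance statements like Proposition \ref{prop:inv} also belong to the theory of reciprocity sheaves \cite{KSY,RS}, where they rest on transfers for K\"ahler differentials. Our contribution is the direct argument.

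Zhu also formulated the log Bloch conjecture, according to which the Albanese map $\alb:h_0(U)^0\to\Alb(U)$ is bijective when $h^0(X,\Omega^2_X(\log D))=0$, and proved the following case \cite[Theorem 1.9]{Zhu}.

\begin{thm}\label{thm:bloch}
If $U$ is the interior of a proper log smooth surface pair with $\kappa(X,D)=-\infty$, then $\alb:h_0(U)^0\to\Alb(U)$ is an isomorphism.
\end{thm}

The original proof uses the log minimal model program, the theorems of Miyanishi--Tsunoda and Keel--McKernan, and the torsion theorem of Spie\ss{} and Szamuely \cite{SS}. Yin and Zhu \cite{YZ} later reduced the whole log conjecture to Conjecture \ref{conj:bloch}, using the derived Albanese functor and a conservativity theorem for mixed motives. Binda and Krishna \cite{BK} have a similar reduction for cycles with modulus. In Section \ref{sec:bloch}, which is independent of Sections \ref{sec:der} and \ref{sec:mumford}, we make this reduction by classical means and deduce Theorem \ref{thm:bloch}. The argument is an elementary counterpart of the comparison between $SK_1(D)$ and the toric part of $\Alb(U)$, which Gazaki and Rathore \cite{GR} carry out over $p$-adic fields with motivic cohomology.

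\begin{notation}
Throughout, $X$ is a smooth proper, hence projective, complex surface, $D$ is a reduced normal crossing divisor, and $U=X-D$. Blowing up a point of $D$ and taking the reduced preimage of $D$ changes neither $U$, nor the spaces of global log forms, nor the log Kodaira dimension $\kappa(X,D)$. So we assume that the components of $D$ are smooth. \emph{Very general} means outside a countable union of proper closed subsets.
\end{notation}

\section{Log differentials and derivations}\label{sec:der}

Fix $\omega\in H^0(X,\Omega^2_X(\log D))$. Choose a countable algebraically closed field $k\subset\C$ over which $X$, $D$ and $\omega$ are defined. The model $X_k$ is covered by open sets on which
$$\omega=g\,\frac{du}{u}\wedge\frac{dv}{v},$$
where $g,u,v$ are regular functions over $k$, and $u,v$ are invertible off $D$. Indeed, take local parameters adapted to $D$, and add $1$ to each one that does not define a component of $D$.

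Let $K\supset k$ be a field and let $x\in U(K)$. The pullback $x^*\omega\in\Omega^2_{K/k}$ defines an alternating $K$-bilinear form $\omega_x$ on the space $\Der_k(K)$ of $k$-derivations of $K$. In a chart containing $x$, it is given by
\begin{equation}\label{eq:form}
\omega_x(\partial_1,\partial_2)=g\left(\frac{\partial_1u}{u}\,\frac{\partial_2v}{v}-\frac{\partial_2u}{u}\,\frac{\partial_1v}{v}\right),
\end{equation}
where $g,u,v$ now stand for their values at $x$, which are elements of $K$. For a zero cycle $Z=\sum n_ix_i$ with $x_i\in U(\C)$, we put
$$\omega_Z=\sum n_i\,\omega_{x_i},$$
an alternating form on $\Der_k(\C)$.

Recall that in characteristic zero a derivation extends along any field extension. The extension is determined by its values on a transcendence basis, and these can be chosen freely.

\begin{proposition}\label{prop:inv}
If $Z\sim Z'$, then $\omega_Z=\omega_{Z'}$.
\end{proposition}

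\begin{proof}
By additivity, it suffices to show that $\omega_{z(0)}=\omega_{z(1)}$ for a morphism $z:\A^1\to\Sym^nU$. Over a finite Galois extension $L$ of $\C(t)$ we can write $z(t)=x_1+\dots+x_n$, where the points $x_i\in U(L)$ are permuted by the Galois group. Fix $\partial_1,\partial_2\in\Der_k(\C)$ and extend them to $L$ by $\partial_jt=0$. The extensions are unique, so they commute with the Galois group. Therefore
$$F=\sum_i\omega_{x_i}(\partial_1,\partial_2)$$
lies in $\C(t)$. We show that $F$ has no pole on $\PP^1$.

Given $a\in\PP^1(\C)$, Puiseux's theorem embeds $L$ over $\C(t)$ into $\C((s))$, where $t=a+s^e$ if $a\ne\infty$ and $t=s^{-e}$ if $a=\infty$, for some $e\ge1$. As $X$ is proper, each $x_i$ extends to an arc $\Spec\C[[s]]\to X$. We compute \eqref{eq:form} in a chart containing the center $x_i(0)$ of this arc, so that $g,u,v\in\C[[s]]$. Let $\delta_j$ be the derivation of $\C((s))$ which applies $\partial_j$ to each coefficient.

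\smallskip
\emph{The case $a=\infty$.} Here $\partial_j=\delta_j$ on $L$, since the two agree on $\C$ and on $t$. Now $\delta_j$ does not lower the order of a series, so $\delta_ju/u$ and $\delta_jv/v$ lie in $\C[[s]]$. By \eqref{eq:form}, so does $F$.

\smallskip
\emph{The case $a\ne\infty$.} Comparing values on $\C$ and on $t$ now gives
\begin{equation}\label{eq:der}
\partial_j=\delta_j-\frac{\partial_ja}{e}\,s^{1-e}\frac{d}{ds}\qquad\text{on }L.
\end{equation}
Since $\sum x_i(0)=z(a)$, the centers lie in $U$, so $u$ and $v$ are units of $\C[[s]]$. Thus the value of $\omega_{x_i}$ on any two of $\delta_1,\delta_2,d/ds$ lies in $\C[[s]]$. Substitute \eqref{eq:der} into $F$ and expand. The terms containing $d/ds$ twice vanish because $\omega_{x_i}$ is alternating, so $F$ has order at least $1-e$ in $s$. This order is a multiple of $e$ because $F\in\C(t)$. Hence it is nonnegative.

\smallskip
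It follows that $F$ is constant. Finally, let $a$ be $0$ or $1$. Then $\partial_ja=0$, so $\partial_j=\delta_j$ by \eqref{eq:der}, and setting $s=0$ in \eqref{eq:form} gives
$$F(a)=\sum_i\omega_{x_i(0)}(\partial_1,\partial_2)=\omega_{z(a)}(\partial_1,\partial_2).$$
The equality $F(0)=F(1)$ is what we had to prove.
\end{proof}

\section{The log Mumford theorem}\label{sec:mumford}

\begin{notation}
Assume $\omega\ne0$ and fix signs $\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$. For $P=(x_1,\dots,x_n)\in U^n(\C)$, let $Z(P)=\sum\epsilon_ix_i$, and let $k(P)\subset\C$ be the field generated over $k$ by the affine coordinates of $P$. Then $\omega_{Z(P)}$ is given by the pullback along $P:\Spec\C\to U_k^n$ of the $2$-form
$$\Theta=\sum\epsilon_i\,p_i^*\omega.$$
Since $\dim U=2$, the form $\Theta$ is nondegenerate on $V^n$, where $V\subset U$ is the dense open set on which $\omega$ does not vanish.
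\end{notation}

\begin{proposition}\label{prop:count}
Suppose that $P$ lies in no proper closed subset of $U^n$ defined over $k$. Then only countably many $Q\in U^n(\C)$ satisfy $Z(Q)\sim Z(P)$.
\end{proposition}

\begin{proof}
By hypothesis, $k(P)$ is the function field of $U^n_k$. Let $w_1,\dots,w_{2n}\in\C$ be a transcendence basis of $k(P)$ over $k$. Writing $\Theta$ in terms of the $dw_i$, we get
$$\omega_{Z(P)}(\partial_1,\partial_2)=\sum_{i,j}a_{ij}\,\partial_1w_i\,\partial_2w_j$$
with $(a_{ij})$ an invertible matrix.

Let $Z(Q)\sim Z(P)$, and let $\partial_1$ be any derivation of $\C$ vanishing on $k(Q)$. By Proposition \ref{prop:inv} and \eqref{eq:form}, we have $\omega_{Z(P)}(\partial_1,\partial_2)=\omega_{Z(Q)}(\partial_1,\partial_2)=0$ for all $\partial_2$. The values $\partial_2w_j$ are arbitrary, so $\partial_1w_i=0$ for all $i$. As this holds for every such $\partial_1$, each $w_i$ is algebraic over $k(Q)$. But $k(Q)$ has transcendence degree at most $2n$ over $k$, so it is in turn algebraic over $k(w_1,\dots,w_{2n})$. The coordinates of $Q$ therefore lie in the algebraic closure of this field in $\C$, which is countable and independent of $Q$.
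\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mumford}]
Take $n=2d$, with $d$ plus signs followed by $d$ minus signs. Only countably many proper closed subsets of $U^{2d}$ are defined over $k$, and their images under the finite surjection $U^{2d}\to\Sym^dU\times\Sym^dU$ are proper closed subsets. By Proposition \ref{prop:count}, the fiber of $\sigma_d$ through any point outside these images is countable. Thus $c_d=0$.
\end{proof}

\begin{remark}
The bound for special fibers in \cite[Corollary 3.6]{Zhu} follows as well: if the cycles $Z(P)$ are all $\A^1$-equivalent as $P$ runs over a subvariety $S\subset V^n$, then $\dim S\le n$. Indeed, enlarge $k$ so that $S$ is defined over it. Take $P\in S(\C)$ generic over $k$, and take $Q\in S(k)$. Then $\omega_{Z(P)}=\omega_{Z(Q)}=0$, so $\Theta|_S$ vanishes at the generic point. Hence $S$ is isotropic for a nondegenerate form in dimension $2n$.
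\end{remark}

\section{The log Bloch conjecture}\label{sec:bloch}

\subsection{Symbols along the boundary}
In this section, a \emph{curve} is an irreducible closed curve $C\subset X$ not contained in $D$. For $f\in\C(C)^*$ we have
\begin{equation}\label{eq:basic}
\dv f\sim0\quad\text{if $f$ is regular with value $1$ at each point of $C\cap D$.}
\end{equation}
Indeed, if $f$ is not constant, its fibers on the normalization of $C$ define a morphism $\A^1\cong\PP^1-\{1\}\to\Sym^nU$ joining its zeros to its poles.

The first lemma is an instance of Chow's method of moving by projection.

\begin{lemma}\label{lem:move}
Let $Z$ be a zero cycle on $U$ which is rationally equivalent to zero on $X$. Then $Z=\sum\dv f_i$, where $f_i$ is a rational function on the normalization of a curve $C_i$, with no zero or pole over $D$.
\end{lemma}

\begin{proof}
Let $R$ be the group of such sums. By a \emph{family} we mean an effective $1$-cycle $\Gamma$ on $X\times\PP^1$ whose components dominate $\PP^1$. If the fibers $\Gamma(0)$ and $\Gamma(\infty)$ are supported in $U$, then $\Gamma(0)-\Gamma(\infty)\in R$. For a component mapping onto a curve contributes the divisor of the norm of the coordinate of $\PP^1$, and a component mapping to a point of $X$ contributes zero.

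Write $Z=\Gamma(0)-\Gamma(\infty)$ for some family $\Gamma$, and let $S\subset X$ be the support of $\Gamma(0)+\Gamma(\infty)$. Embed $X$ in a projective space and let $\pi:X\to\PP^2$ be a general linear projection. It is finite and flat. Its fiber through $x\in S$ is cut out by two general hyperplanes through $x$, so it is reduced at $x$ and misses $D-\{x\}$. Thus $\pi^*\pi_*x-x$ is supported in $U$ for every $x\in S$.

The family $(\pi\times1)^*(\pi\times1)_*\Gamma-\Gamma$ has fibers $\pi^*\pi_*\Gamma(t)-\Gamma(t)$, so $\pi^*\pi_*Z-Z\in R$. For $x,y\in S\cap U$, pulling back the graph of a morphism $\PP^1\to\PP^2$ that joins $\pi(x)$ to $\pi(y)$ shows that $\pi^*\pi_*(x-y)\in R$. Since $Z$ has degree zero, $\pi^*\pi_*Z\in R$. Hence $Z\in R$.
\end{proof}

Let $\Div(D_\sm)$ be the free abelian group on the smooth points of $D$. We now compare the local symbols of Rosenlicht and Serre \cite[Chapter III]{Serre} on different curves.

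\begin{lemma}\label{lem:symbol}
There is a homomorphism $\psi:\Div(D_\sm)\otimes\C^*\to h_0(U)^0$ such that
$$[\dv f]=\psi\Big(\sum_{x\in C\cap D}(C\cdot D)_x\;x\otimes f(x)\Big)$$
whenever the curve $C$ misses the nodes of $D$ and $f\in\C(C)^*$ is a unit at each point of $C\cap D$.
\end{lemma}

\begin{proof}
Let $C$ be any curve, $x\in D$ and $\lambda\in\C^*$. Choose $f\in\C(C)^*$ regular along $C\cap D$, with value $\lambda$ at $x$ if $x\in C$, and value $1$ at the other points of $C\cap D$. Put $(C,\lambda)_x=[\dv f]$. By \eqref{eq:basic}, this class is independent of $f$, is a homomorphism in $\lambda$, and vanishes if $x\notin C$. Moreover, $[\dv f]=\sum_x(C,f(x))_x$ for every $f$ that is a unit along $C\cap D$. Define $(E,\lambda)_x$ by linearity for divisors $E$ with no component in $D$.

We claim that $(E,\lambda)_x=0$ if $x\in D_\sm$ and $(E\cdot D)_x=0$. The lemma then follows on setting $\psi(x\otimes\lambda)=(C,\lambda)_x$ for any $C$ with $(C\cdot D)_x=1$.

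Let $A$ be the semilocal ring of $X$ at $x$ and the generic points of $D$, and let $g\in\C(X)^*$ be an equation of $E$ on $\Spec A$. Since $(E\cdot D)_x=0$, the rational function $g|_D$ is a unit of $A/I_D$. It lifts to a unit of $A$, and after dividing by this unit we have $g|_D=1$. As $E$ and $\dv g$ agree near $x$, we may assume $E=\dv g$.

Choose $h\in\C(X)^*$ which is a unit at the generic points of $D\cup|E|$, and which is regular with value $\lambda$ at $x$ and value $1$ at the other points of the finite set $|E|\cap D$. By the symmetry of local intersection numbers,
$$(E,\lambda)_x=[\dv(h|_{\dv g})]=[\dv(g|_{\dv h})].$$
A point of $|\dv h|\cap D$ is not on $|E|$, so $g$ is regular there, with value $1$. The last class therefore vanishes by \eqref{eq:basic}.
\end{proof}

Let $\ell:\Div(D_\sm)\to H_1(U,\Z)$ send $x$ to a small positive loop around $D$ at $x$, and let $M$ be its image. By Lefschetz duality, the cohomology sequence of the pair $(X,D)$ gives an exact sequence
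\begin{equation}\label{eq:top}
H^2(X,\Z)\to H^2(D,\Z)\to H_1(U,\Z)\to H_1(X,\Z),
\end{equation}
whose middle arrow sends $c_1(\cO_D(\xi))$ to $\pm\ell(\xi)$. Classes of points generate $H^2(D,\Z)$, so $M$ is the kernel of the last arrow.

\begin{lemma}\label{lem:factor}
If $h^0(X,\Omega^2_X(\log D))=0$, then $\psi$ factors through $M\otimes\C^*$.
\end{lemma}

\begin{proof}
We must show that $\psi(\xi\otimes\lambda)=0$ when $\ell(\xi)=0$. By Serre duality $H^2(X,\cO_X(-D))=0$. Hence $H^2(X,\cO_X)=0$, and $H^1(X,\cO_X)\to H^1(D,\cO_D)$ is onto. By \eqref{eq:top}, the class $c_1(\cO_D(\xi))$ lifts to $H^2(X,\Z)$. The exponential sequences of $X$ and $D$ now show that this lift is the class of a line bundle $N$, and that after twisting by $\operatorname{Pic}^0(X)$ we have $N|_D\cong\cO_D(\xi)$.

The canonical rational section of $\cO_D(\xi)$ is a generator at the nodes and generic points of $D$. Lift it to a generator of $N$ over the semilocal ring of $X$ at these points. The divisor $E$ of the lift misses the nodes, has no component in $D$, and satisfies $E\cdot D=\xi$. Applying Lemma \ref{lem:symbol} to the constant function $\lambda$ on each component of $E$ gives $\psi(\xi\otimes\lambda)=0$.
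\end{proof}

\subsection{The Albanese kernel}
Recall that
$$\Alb(U)=H^0(X,\Omega^1_X(\log D))^*/H_1(U,\Z),$$
and that $\alb(Z)$ is integration over a chain in $U$ with boundary $Z$. The map $\alb$ is onto: for large $n$ the summation map $U^n\to\Alb(U)$ is a submersion at some point, so the image of $\alb$ is an open subgroup. We shall use the standard decomposition \cite[3.2.13]{Deligne}
\begin{equation}\label{eq:hodge}
H^1(U,\C)=H^0(X,\Omega^1_X(\log D))\oplus\overline{H^0(X,\Omega^1_X)}.
\end{equation}

\begin{proposition}\label{prop:kernel}
Suppose that $h^0(X,\Omega^2_X(\log D))=0$ and that $\CH_0(X)^0\to\Alb(X)$ is injective. If $m\ge1$ kills the torsion of $H_1(X,\Z)$, then $m$ kills the kernel of $\alb:h_0(U)^0\to\Alb(U)$.
\end{proposition}

\begin{proof}
Let $\alb(Z)=0$. Then $Z$ is rationally equivalent to zero on $X$, so $Z=\sum\dv f_i$ as in Lemma \ref{lem:move}, with each $f_i$ nonconstant. After blowing up points over $D$, which preserves the hypotheses, each $C_i$ meets $D$ transversally at smooth points of both. By Lemmas \ref{lem:symbol} and \ref{lem:factor}, $[Z]$ is the image of
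$$b=\sum_i\sum_{x\in C_i\cap D}\ell(x)\otimes f_i(x)\in M\otimes\C^*.$$
It suffices to show that $mb=0$.

We compute $\alb(Z)$ as in Abel's theorem. Let $\eta$ be a log $1$-form. The trace of $\eta|_{C_i}$ under $f_i$ has only simple poles on $\PP^1$, so it equals $\sum_x\res_x(\eta)\,dt/(t-f_i(x))$, where $\sum_x\res_x(\eta)=0$. Take a ray from $\infty$ to $0$ avoiding the values $f_i(x)$. Its preimage under $f_i$ is a chain in $U$ with boundary $\dv f_i$. Integrating the trace along the ray shows that the integral of $\eta$ over this chain is $\sum_x\res_x(\eta)\log f_i(x)$, for branches of the logarithm that do not depend on $\eta$. Hence $\alb(Z)$ is represented by integration over
$$\beta=\sum_i\sum_{x\in C_i\cap D}\ell(x)\otimes\frac{\log f_i(x)}{2\pi\sqrt{-1}}\in M\otimes\C\subset H_1(U,\C).$$

Since $\alb(Z)=0$, some $\gamma\in H_1(U,\Z)$ has the same periods as $\beta$ on all log $1$-forms. The image of $\beta$ in $H_1(X,\C)$ is zero. So $\gamma$ annihilates the holomorphic $1$-forms on $X$ and, being real, their conjugates too. By \eqref{eq:hodge}, $\beta=\gamma$ in $H_1(U,\C)$. In particular $\gamma$ has torsion image in $H_1(X,\Z)$, so $m\gamma\in M$ and $m\beta=(m\gamma)\otimes1$ in $M\otimes\C$. Applying $w\mapsto\exp(2\pi\sqrt{-1}\,w)$ to the second factor gives $mb=0$.
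\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bloch}]
The hypothesis gives $h^0(X,\Omega^2_X(\log D))=0$, and all plurigenera of $X$ vanish. By Enriques' theorem \cite[Chapter VI]{Beauville}, a smooth projective surface with vanishing plurigenera is birational to $B\times\PP^1$ for a smooth projective curve $B$. By birational invariance, $\CH_0(X)^0\cong\operatorname{Jac}(B)\cong\Alb(X)$ via the Albanese map, and $H_1(X,\Z)\cong H_1(B,\Z)$ is torsion free. So Proposition \ref{prop:kernel} applies with $m=1$.
\end{proof}

\begin{remark}
The map $\alb$ is injective on torsion for every smooth quasiprojective complex variety \cite[Theorem 1.1]{SS}. With this fact, Proposition \ref{prop:kernel} shows that Conjecture \ref{conj:bloch} for $X$ implies the log Bloch conjecture for $(X,D)$, which is the main implication of \cite[Theorem 1.5]{YZ}. Proofs of Conjecture \ref{conj:bloch} have been announced in \cite{Guletskii,OpenAI}. Nothing above depends on them.
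\end{remark}

\begin{thebibliography}{KSY16}

\bibitem[Bea96]{Beauville} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[BK18]{BK} F.~Binda and A.~Krishna, \emph{Zero cycles with modulus and zero cycles on singular varieties}, Compos. Math. \textbf{154} (2018), arXiv:1512.04847.

\bibitem[Blo80]{Bloch} S.~Bloch, \emph{Lectures on algebraic cycles}, Duke University Mathematics Series IV, 1980.

\bibitem[BS83]{BS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[Del71]{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[GR25]{GR} E.~Gazaki and J.~Rathore, \emph{Zero-cycles on quasi-projective surfaces over $p$-adic fields}, arXiv:2507.20076.

\bibitem[GG02]{GG1} M.~Green and P.~Griffiths, \emph{Abel's differential equations}, Houston J. Math. \textbf{28} (2002), no.~2.

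\bibitem[GG05]{GG2} M.~Green and P.~Griffiths, \emph{On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Stud. 157, Princeton University Press, 2005.

\bibitem[Gul25]{Guletskii} V.~Guletski\u{\i}, \emph{The Bloch conjecture}, arXiv:2512.12451.

\bibitem[KSY16]{KSY} B.~Kahn, S.~Saito and T.~Yamazaki, \emph{Reciprocity sheaves}, with two appendices by K.~R\"ulling, Compos. Math. \textbf{152} (2016), arXiv:1402.4201.

\bibitem[Mum68]{Mumford} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[OAI26]{OpenAI} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, 24 September 2026, github.com/openai/math.

\bibitem[Roi72]{Roitman} A.~A.~Ro\u{\i}tman, \emph{Rational equivalence of zero-cycles}, Math. USSR-Sb. \textbf{18} (1972), 571--588.

\bibitem[RS18]{RS} K.~R\"ulling and S.~Saito, \emph{Reciprocity sheaves and their ramification filtrations}, arXiv:1812.08716.

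\bibitem[Ser88]{Serre} J.-P.~Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. 117, Springer, 1988.

\bibitem[SS03]{SS} M.~Spie\ss{} and T.~Szamuely, \emph{On the Albanese map for smooth quasi-projective varieties}, Math. Ann. \textbf{325} (2003), 1--17.

\bibitem[Voi25]{Voisin} C.~Voisin, \emph{Unboundedness of zero-cycles on higher dimensional Fano manifolds}, arXiv:2511.23080.

\bibitem[YZ15]{YZ} Q.~Yin and Y.~Zhu, \emph{$\A^1$-equivalence of zero cycles on surfaces II}, arXiv:1512.09079.

\bibitem[Zhu15]{Zhu} Y.~Zhu, \emph{$\A^1$-equivalence of zero cycles on surfaces}, arXiv:1510.01712.

\end{thebibliography}

\end{document}
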